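\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\w}{\omega}
\newcommand{\mc}{\mathcal}
\newcommand{\ax}[1]{\mathbf{#1}}
\newcommand{\MA}{\mathrm{MA}_{\omega_1}}
\newcommand{\res}{\mathord{\upharpoonright}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\inte}{\operatorname{int}}
\newcommand{\ov}{\overline}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{claim}{Claim}

\begin{document}

\title[Hereditarily normal manifolds and a large continuum]{Metrizability of Hereditarily Normal Manifolds with a Large Continuum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dow and Tall produced models, all satisfying $2^{\aleph_0}=\aleph_2$, which contain no non-metrizable hereditarily normal manifold of dimension $>1$. We show that in such a model the continuum can be any cardinal of cofinality greater than $\w_1$, and that $\MA$ can hold as well. No large cardinals are used. In our models every connected, locally connected, locally compact, hereditarily normal space is $\sigma$-compact or has uncountably many cut points.
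\end{abstract}

\maketitle

\section{Nyikos' Manifold Problem and the Continuum}

All spaces are Hausdorff, and a \emph{manifold} is a locally Euclidean space of constant dimension. Under CH there is a non-metrizable perfectly normal surface \cite{RZ}, while under $\MA$ all perfectly normal manifolds are metrizable \cite{Rudin}. The Long Line shows that in dimension $1$ one cannot relax perfect normality to hereditary normality. Nyikos asked whether one consistently can in higher dimensions. Starting from a supercompact cardinal, he obtained a positive answer for hereditarily collectionwise Hausdorff manifolds \cite{N02,N03}. Dow and Tall \cite{DT} then solved the problem, both under PFA(S)[S] and by an iteration that needs no large cardinals.

The continuum is $\aleph_2$ in all of these models. Martin's Axiom alone is not a way to enlarge it, since Nyikos has announced a counterexample from a club-guessing axiom compatible with $\MA$ \cite{Ndraft}. Our main result is the following.

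\begin{theorem}\label{main}
Assume GCH, and let $\kappa$ be a cardinal of cofinality greater than $\w_1$. There is a cardinal-preserving forcing extension in which $2^{\aleph_0}=\kappa$, $\MA$ holds, and all hereditarily normal manifolds of dimension $>1$ are metrizable.
\end{theorem}

By K\"onig's theorem this covers every value of the continuum that is compatible with $2^{\aleph_0}=2^{\aleph_1}$. The value $\aleph_1$ is excluded by \cite{RZ}. We do not settle the remaining case, that of a singular continuum of cofinality $\w_1$.

The topological part of the proof uses three statements. ``Almost all'' will mean all outside a non-stationary subset of $\w_1$.

\begin{quotation}
$\ax{HL}$: \emph{Locally compact spaces of countable spread are hereditarily Lindel\"of.}
\end{quotation}

\begin{quotation}
$\ax{D}$: \emph{If $S\subseteq\w_1$ is stationary and $a_\delta\subseteq\delta$ for $\delta\in S$, then there is a stationary $E\subseteq S$ such that either}
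\begin{enumerate}
\item[(i)] \emph{$a_\delta\cap E=\emptyset$ for all $\delta\in E$, or}
\item[(ii)] \emph{each infinite subset of $E$ has infinite intersection with some $a_\delta$.}
\end{enumerate}
\end{quotation}

\begin{quotation}
$\ax{NI}$: \emph{Let $\pi$ be an open perfect map of a first countable space $F$ onto $\w_1$, with hereditarily Lindel\"of fibres. If each closed subset of $F$ with unbounded image includes almost all fibres, then almost all fibres are singletons.}
\end{quotation}

Write $\ax{WA}$ for their conjunction.

\begin{theorem}\label{top}
$\ax{WA}$ implies that each connected, locally connected, locally compact, hereditarily normal space is $\sigma$-compact or has uncountably many cut points. For first countable spaces, only the first countable case of $\ax{HL}$ is needed.
\end{theorem}

A connected manifold of dimension $>1$ has no cut points, and a $\sigma$-compact manifold is metrizable. Applying the theorem to components, we see that $\ax{WA}$ gives the metrization statement of Theorem \ref{main}. In \S2 we derive $\ax{WA}$ from $\MA$ and a combinatorial principle $\ax{FB}$. In \S\S3--4 we force these together with $2^{\aleph_0}=\kappa$.

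Several ideas come from earlier work. The outline of this section, and the formulation by cut points, follow Nyikos \cite{N02,N03}; the use of elementary submodels in it follows \cite{DT}. Lemma \ref{sep} builds on the argument of Reed and Zenor \cite{ReedZ}. Abraham and Shelah \cite{AS} added generic clubs in order to make further posets ccc, and Dow and Shelah \cite{DS} used that method to eliminate S-spaces with a large continuum. Our clubs are added by Todorcevic's matrices of models \cite{T85}, in the symmetric form of Asper\'o and Mota \cite{AM}, together with gaps as in Baumgartner's club forcing \cite{B}. The maximal families of \S4 are analogous to the maximal safe families of \cite{ENS}. Other fragments of PFA have been forced with a large continuum in \cite{AM} and \cite{AG}; we do not use those theorems.

Before proving Theorem \ref{top}, we compare $\ax{WA}$ with the hypothesis $\ax{GA}$ of \cite{DT}. That hypothesis has four parts:
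\begin{itemize}
\item $\mathfrak b>\w_1$;
\item $\ax{CW}$, which makes normal first countable spaces $\aleph_1$-collectionwise Hausdorff;
\item $\ax{P}_{22}$, which gives, for a P-ideal on a stationary set, a stationary subset all or none of whose countably infinite subsets are in the ideal;
\item $\ax{PPI}^+$, which puts a copy of $\w_1$ in each first countable, countably compact, non-compact regular space.
\end{itemize}
All four follow from PFA(S)[S] \cite{DT}. The axiom $\ax{CW}$ fails under $\MA$, so we must do without it. It turns out to be redundant in \cite{DT} too.

\begin{proposition}
Together, $\mathfrak b>\w_1$, $\ax{P}_{22}$ and $\ax{PPI}^+$ imply $\ax D$, $\ax{NI}$ and the first countable case of $\ax{HL}$. PFA(S)[S] implies $\ax{WA}$.
\end{proposition}

\begin{proof}
Since $\mathfrak b>\w_1$, the countable subsets of $S$ that are almost disjoint from every $a_\delta$ form a P-ideal. So $\ax P_{22}$ gives either (ii) or a stationary set meeting each $a_\delta$ finitely, and then pressing down gives (i). For $\ax{NI}$, a copy of $\w_1$ in $F$ has a closed unbounded subset that meets each fibre at most once.

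For $\ax{HL}$ we argue as in \cite[\S1]{DT}. If the space is not hereditarily Lindel\"of, choose for $\delta<\w_1$ a point $x_\delta$, a compact neighbourhood $V_\delta$ of it and an open $U_\delta\supseteq V_\delta$, with $x_\delta\notin\bigcup_{\gamma<\delta}U_\gamma$. Apply $\ax D$ to $a_\delta=\{\gamma<\delta:x_\gamma\in V_\delta\}$. Countable spread rules out (i), so take $E$ as in (ii). Let $F$ be the closure of $\{x_\gamma:\gamma\in E\}$ in $\bigcup_\delta U_\delta$; it is not compact. Suppose that a sequence $\langle y_n\rangle$ in $F$ has no cluster point in $F$. Take sequences of points $x_\gamma$, $\gamma\in E$, converging to the $y_n$. By $\mathfrak b>\w_1$ we can pick one term from each so that every $V_\delta$ contains only finitely many of the chosen terms, contrary to (ii). So $F$ is countably compact and includes a copy of $\w_1$, contradicting countable spread.

Under PFA(S)[S], locally countable subspaces of size $\aleph_1$ of countably tight compact spaces are $\sigma$-discrete \cite{FTT}. A compact space of countable spread is countably tight, so passing to one-point compactifications gives all of $\ax{HL}$.
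\end{proof}

We assume $\ax{WA}$ for the rest of this section. The first lemma replaces $\ax{CW}$.

\begin{lemma}\label{sep}
Let $X$ be normal, locally compact and locally connected. Let $S\subseteq\w_1$ be stationary, and let $\{d_\alpha:\alpha\in S\}$ be a faithfully indexed closed discrete set. Then for some stationary $E\subseteq S$ the points $d_\alpha$, $\alpha\in E$, have pairwise disjoint neighbourhoods.
\end{lemma}

\begin{proof}
Choose injections $e_\alpha:\alpha\to\w$, and compact neighbourhoods $B_\alpha$ of $d_\alpha$ that contain no other $d_\beta$. For $\beta<\w_1$ take a continuous $g_\beta:X\to\mathbb R$ with $g_\beta(d_\alpha)=e_\alpha(\beta)$ for all $\alpha>\beta$. For $\beta\in S$ take a continuous $h_\beta$ that is $1$ on $B_\beta$ and $0$ at every $d_\alpha\ne d_\beta$. Let $\mc G_\alpha$ consist of the functions $g_\beta,h_\beta$ with $\beta<\alpha$, and put
\[ Z_\alpha=\{x\in\partial B_\alpha: f(x)=f(d_\alpha)\text{ for all }f\in\mc G_\alpha\}. \]
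Apply $\ax D$ to $a_\alpha=\{\gamma\in S\cap\alpha:Z_\gamma\cap B_\alpha\ne\emptyset\}$, obtaining $E$.

There is a $\beta$ for which $\{e_\gamma(\beta):\beta<\gamma\in E\}$ is infinite. Otherwise one integer $n$ bounds these sets for infinitely many $\beta$, and $e_\gamma$ fails to be injective for large $\gamma\in E$. Take infinitely many $\gamma\in E$ above $\beta$ with distinct values $e_\gamma(\beta)$. The function $g_\beta$ equals $e_\gamma(\beta)$ on $Z_\gamma$ and is bounded on $B_\alpha$. So each $a_\alpha$ contains only finitely many of these $\gamma$, and (ii) fails.

Thus $Z_\gamma\cap B_\alpha=\emptyset$ for $\gamma<\alpha$ in $E$. The same holds for $\gamma>\alpha$ because of $h_\alpha$, and $Z_\alpha$ misses $\inte B_\alpha$. By normality there is a continuous $g$ that is $1$ on $\bigcup_{\gamma\in E}Z_\gamma$ and $0$ on $\{d_\alpha:\alpha\in E\}$. For $\alpha\in E$, compactness shows that $g$ and finitely many members of $\mc G_\alpha$ form a map $\varphi:X\to\mathbb R^k$ with $\varphi(d_\alpha)\notin\varphi[\partial B_\alpha]$. Choose a rational open box $O$ containing $\varphi(d_\alpha)$ and missing $\varphi[\partial B_\alpha]$. By pressing down, $\varphi$ and $O$ are the same for stationarily many $\alpha$. For these $\alpha$, the component of $d_\alpha$ in $\varphi^{-1}[O]$ is open and lies in $B_\alpha$. These components are therefore distinct, and so disjoint.
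\end{proof}

If $X$ is hereditarily normal, the lemma applies to any discrete subspace $D$, since $D$ is closed in the open subspace $X\setminus(\ov D\setminus D)$.

From now on, fix a space $X$ as in Theorem \ref{top} that is not $\sigma$-compact.

\begin{lemma}\label{bdry}
An open $\sigma$-compact set $U\subseteq X$ has hereditarily Lindel\"of boundary.
\end{lemma}

\begin{proof}
Suppose that $D\subseteq\partial U$ is discrete of size $\aleph_1$. The normal space $X\setminus(\ov D\setminus D)$ includes $U$. By Lemma \ref{sep} and normality, uncountably many points of $D$ have neighbourhoods that form a discrete family in this space. Each of them meets the Lindel\"of set $U$, which is impossible. Now apply $\ax{HL}$ to $\partial U$.
\end{proof}

Take a continuous $\in$-chain $\langle M_\alpha:\alpha<\w_1\rangle$ of countable elementary submodels of a large $H(\chi)$, with $X$ and its topology in $M_0$. Let $Y_\alpha$ be the union of the relatively compact open sets that belong to $M_\alpha$. We use two facts without comment.
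\begin{itemize}
\item Every Lindel\"of subset of $X$ that belongs to $M_\alpha$ lies in $Y_\alpha$.
\item Every compact subset of $Y_\alpha$ lies in the interior of a compact member of $M_\alpha$.
\end{itemize}
In particular $Y_\alpha$ is $\sigma$-compact. So $K_\alpha=\partial Y_\alpha$ is non-empty and hereditarily Lindel\"of, and $\ov{Y_\alpha}\subseteq Y_{\alpha+1}$.

Put $Y=\bigcup_\alpha Y_\alpha$ and $K=\bigcup_\alpha K_\alpha$, and let $\pi:K\to\w_1$ take the value $\alpha$ on $K_\alpha$. Then $K$ is closed in $Y$. The set $\pi^{-1}[0,\alpha)=K\cap Y_\alpha$ is open in $K$, and $\pi^{-1}[0,\alpha]=K\cap\ov{Y_\alpha}=K\cap Y_{\alpha+1}$ is clopen in $K$. Hence $\pi$ is continuous. Being locally compact and locally hereditarily Lindel\"of, $K$ is first countable.

Call a closed set $F\subseteq K$ \emph{long} if $\pi[F]$ is unbounded and each $F\cap\pi^{-1}[0,\alpha]$ is compact. In that case $\pi[F]$ is a club.

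\begin{lemma}\label{select}
Let $U\subseteq Y$ be open, let $S$ be stationary, and let $x_\delta\in K_\delta\cap U$ for $\delta\in S$. Then for some stationary $E\subseteq S$, the closure of $\{x_\delta:\delta\in E\}$ in $Y$ is a long subset of $U$.
\end{lemma}

\begin{proof}
Choose compact neighbourhoods $V_\delta\subseteq U\cap Y_{\delta+1}$ of $x_\delta$, and apply $\ax D$ to $a_\delta=\{\gamma\in S\cap\delta:x_\gamma\in V_\delta\}$. In case (i) the set $\{x_\delta:\delta\in E\}$ is discrete. By Lemma \ref{sep}, stationarily many of its points have pairwise disjoint connected open neighbourhoods. By pressing down, uncountably many of these meet the same $Y_\beta$ and also its complement. They then meet the hereditarily Lindel\"of set $K_\beta$, a contradiction.

So (ii) holds, and every infinite subset of $\{x_\delta:\delta\in E\}$ has a cluster point in $U$. Since $K$ is first countable, the closure lies in $U$. Since $\ov{Y_\alpha}$ is locally compact and $\sigma$-compact, each $\{x_\delta:\delta\in E,\ \delta\le\alpha\}$ has compact closure.
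\end{proof}

The next lemma is a version of Nyikos' Tychonoff plank argument, which also concludes the proof in \cite{DT}.

\begin{lemma}\label{finite}
No long set $F$ includes infinitely many pairwise disjoint long sets.
\end{lemma}

\begin{proof}
Suppose that $F_0,F_1,\dots$ are such sets. Take disjoint open sets $U\supseteq F_0$ and $U'\supseteq F_1$. For $n\geq2$, one of $F_n\setminus U$ and $F_n\setminus U'$ is long, and the same choice works for infinitely many $n$. Repeating this step, we obtain disjoint long sets $A_k\subseteq F$, each open in $A=\bigcup_kA_k$.

The set $L=F\cap\ov A\setminus A$ is closed in $F$. By compactness it meets $K_\delta$ whenever all the $A_k$ do, so $\pi[L]$ is unbounded. Choose a club $C$ with $\pi[L]\setminus C$ unbounded. The sets $A\cap\pi^{-1}[C]$ and $L\setminus\pi^{-1}[C]$ are separated, so the first has an open neighbourhood $U$ whose closure misses the second. The image of $A_k\setminus U$ misses $C$, so this closed set is not long. Hence $\pi[A\setminus U]$ is bounded. All points of $L$ above the bound lie in $\ov U$, a contradiction.
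\end{proof}

\begin{lemma}\label{const}
If $f:Y\to\mathbb R$ is continuous, then for almost all $\delta$ it is constant on each connected subset of $K_\delta$.
\end{lemma}

\begin{proof}
Otherwise we can choose, for stationarily many $\delta$, points $z_\delta\in K_\delta$ with distinct values $f(z_\delta)$. By Lemma \ref{select}, a long set $F$ contains uncountably many of them. Their values have infinitely many complete accumulation points $t$. For each such $t$ the set $F\cap f^{-1}(t)$ is long, contrary to Lemma \ref{finite}.
\end{proof}

A \emph{horn over} a compact set $Q$ is a component of $X\setminus Q$ whose closure is countably compact but not compact.

\begin{lemma}\label{horn}
Let $P$ be a non-empty compact open subset of $K_\delta$, and let $Q_0\in M_\delta$ be compact. Then $M_\delta$ contains a compact $Q\supseteq Q_0$ and a horn $T$ over $Q$ with $\emptyset\neq T\cap K_\delta\subseteq P$. If $P=\{x\}$, then $x$ is a cut point of $X$.
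\end{lemma}

\begin{proof}
Take a relatively compact open $O\supseteq P$ with $\ov O\cap K_\delta=P$. Then $\partial O\cap Y_\delta$ is compact. Choose compact sets $Q,Q_1\in M_\delta$ with
\[ Q_0\cup(\partial O\cap Y_\delta)\subseteq Q\subseteq\inte Q_1. \]
Fix $x\in P$, and let $T$ be the component of $x$ in $X\setminus Q$. The set $T^-=T\setminus\inte Q_1$ is closed in $X$.

Pick $y\in (T\cap O\cap Y_\delta)\setminus Q_1$. It lies in a compact member of $M_\delta$ disjoint from $Q$. That set meets only finitely many components of $X\setminus Q$, so $T\in M_\delta$. Any $y'\in T^-\cap Y_\delta$ lies, together with $y$, in a compact subset of $T$ that belongs to $M_\delta$. Compact subsets of $T$ are included in continua in $T$, so $y$ and $y'$ lie in a continuum $J\subseteq T$ with $J\in M_\delta$. Now $J\subseteq Y_\delta\setminus Q$, so $J$ misses $\partial O$, and $y'\in O$. This shows that $T^-\cap Y_\delta\subseteq O$, and hence that $T\cap K_\delta\subseteq P$.

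Every countable subset of $T^-$ in $M_\delta$ lies in $O$, so by elementarity $T^-$ is countably compact. It is not Lindel\"of, since $x\in T^-\setminus Y_\delta$. Thus $T$ is a horn. Finally, the open set $T\setminus\ov{Y_\delta}$ is non-empty because $T^-$ is not Lindel\"of, and its boundary lies in $T\cap K_\delta$. If $P=\{x\}$, it is a proper clopen subset of $X\setminus\{x\}$.
\end{proof}

Suppose that $T$ is a horn over $Q$ and that $T,Q\in M_\alpha$. For $\gamma\geq\alpha$, the connected set $T$ meets $Y_\gamma$ and is not included in it. So $T\cap K_\gamma=\ov T\cap K_\gamma$ is non-empty, compact, and open in $K_\gamma$. The set $F_T=T\cap\pi^{-1}[\alpha,\w_1)$ is long, and $\pi$ maps it perfectly onto $[\alpha,\w_1)$. This map is also open: if $\delta$ is a limit, a connected open set that meets $K_\delta$ meets some $Y_\beta$ with $\beta<\delta$, and hence meets every $K_\gamma$ with $\beta\le\gamma<\delta$.

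\begin{proof}[Proof of Theorem \ref{top}]
We first find a horn. Lemma \ref{select} gives a long set $F$. For almost all $\delta$, each continuum in $K_\delta$ that meets $F$ is included in $F$. If not, choose points $y_\delta\notin F$ on such continua for stationarily many $\delta$. Lemma \ref{select} gives a long set, disjoint from $F$, that contains stationarily many $y_\delta$. A Urysohn function for the two sets then contradicts Lemma \ref{const}.

Take such a $\delta\in\pi[F]$, and a compact neighbourhood $V$ of $F\cap K_\delta$ in $K_\delta$. Some component of $V$ lies in $F$, and so has a clopen neighbourhood in $V$ that misses the boundary of $V$. Lemma \ref{horn} now gives a horn $T_0$.

Next suppose that $T$ is a horn over $Q$ and that $F_T$ includes two disjoint long sets. Apply Lemma \ref{const} to a function separating them. This gives a $\delta$, with $T,Q\in M_\delta$, such that $T\cap K_\delta$ splits into two non-empty compact open sets $P',P''$. Use Lemma \ref{horn} first with $P'$ and $Q$, getting a horn $T'$ over $Q'$, and then with $P''$ and $Q'$, getting $T''$. These are disjoint horns included in $T$.

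If we could repeat this for ever, starting from $T_0$, we would contradict Lemma \ref{finite}. So there is a horn $T$ such that any two long subsets of $F_T$ meet. Let $A\subseteq F_T$ be long. If $A$ omitted a point of $T\cap K_\delta$ for stationarily many $\delta$, then Lemma \ref{select}, with $U=Y\setminus A$, would give a long subset of $F_T$ disjoint from $A$. Thus $\ax{NI}$ applies to $\pi\res F_T$, and $T\cap K_\delta$ is a singleton for almost all $\delta$. By Lemma \ref{horn}, these points are cut points of $X$.
\end{proof}

\section{On $\ax{FB}$}

We now isolate one principle that yields both $\ax D$ and $\ax{NI}$.

\begin{definition}
A \emph{bundle} is a union $Z$ of pairwise disjoint, non-empty countable \emph{levels} $Z_\delta$ $(\delta<\w_1)$, together with a family $\mc O=\mc O(Z)$ of at most $\aleph_1$ subsets of $Z$. We require that $Z\in\mc O$, that $\mc O$ be closed under finite intersections, and that
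\begin{enumerate}
\item[(L)] if $\delta$ is a limit and $O\in\mc O$ meets $Z_\delta$, then $O$ meets $Z_\gamma$ for all sufficiently large $\gamma<\delta$.
\end{enumerate}
A \emph{section} is a function $s$ with stationary domain such that $s(\delta)\in Z_\delta$. A limit ordinal $\delta$ is \emph{bad} for $s$ if some $O\in\mc O$ meets $Z_\delta$ but contains $s(\gamma)$ for only boundedly many $\gamma<\delta$. The bundle is \emph{full} if each section has only non-stationarily many bad ordinals.
\end{definition}

\begin{quotation}
$\ax{FB}$: \emph{If $s$ is a section of a full bundle and $s(\delta)\in O_\delta\in\mc O$ for $\delta\in\dom s$, then there is a stationary $E\subseteq\dom s$ such that $s(\gamma)\in O_\delta$ whenever $\gamma<\delta$ are in $E$.}
\end{quotation}

This is modelled on the partition relations of Todorcevic \cite{T83}. Condition (L) is what will allow us to force it by ccc posets, once suitable clubs have been added.

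\begin{proposition}\label{FBWA}
$\MA$ and $\ax{FB}$ together imply $\ax{WA}$.
\end{proposition}

\begin{proof}
Under $\MA$, compact spaces of countable spread are hereditarily Lindel\"of \cite{Sz}, and compact hereditarily Lindel\"of spaces are separable \cite{J}. The first fact gives $\ax{HL}$.

For $\ax D$ we may assume that each $a_\delta\subseteq S$. Let $Z_\delta=\{x_\delta,*_\delta\}$, and let $\mc O$ consist of the sets $Z\setminus\{x_\gamma:\gamma\in a\}$, where $a$ is a finite union of $a_\delta$'s. The points $*_\delta$ ensure (L). If this bundle is full, apply $\ax{FB}$ to $\langle x_\delta:\delta\in S\rangle$ and $O_\delta=Z\setminus\{x_\gamma:\gamma\in a_\delta\}$ to get (i). Otherwise some section $s$ has stationarily many bad ordinals. Pressing down gives a $\beta$ such that, for $E=\dom s\setminus\beta$, unboundedly many initial segments of $E$ are covered by finitely many $a_\delta$'s. This gives (ii).

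Let $\pi:F\to\w_1$ satisfy the hypotheses of $\ax{NI}$. Suppose that $\pi^{-1}(\delta)$ has distinct points $x_\delta,y_\delta$ for all $\delta$ in a stationary set $S$. Let $Z_\delta$ be a countable dense subset of $\pi^{-1}(\delta)$, containing these two points if $\delta\in S$. Take a family of $\aleph_1$ open sets which contains $F$, is closed under finite intersections, and includes a local base at each point of $Z$. Let $\mc O$ be its trace on $Z$. Then (L) holds because $\pi$ is open.

Given a section $s$, choose an uncountable non-stationary $A\subseteq\dom s$. The closure of $s[A]$ includes $\pi^{-1}(\delta)$ for almost all $\delta$, and no such $\delta\notin A$ is bad for $s$. So the bundle is full. Choose disjoint $O_\delta,O'_\delta\in\mc O$ containing $x_\delta$ and $y_\delta$ respectively, and let $E\subseteq S$ be given by $\ax{FB}$. Then $O'_\delta$ shows that every limit $\delta\in E$ is bad for $\langle x_\gamma:\gamma\in E\rangle$. This contradicts fullness.
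\end{proof}

\section{On generic clubs}

Assume GCH in $V$. We define a poset $\mathbb R$, independent of $\kappa$, that adds clubs $C_\xi\subseteq\w_1$ for $\xi<\w_2$. From here on, the letter $\mathbb R$ no longer denotes the real line.

\subsection{The poset}

Let $H=H(\w_2)^V$, and fix a bijection $e:\w_2\to H$. A \emph{model} is a countable $N\prec(H,\in,e)$ in $V$, and its \emph{height} is $\delta_N=N\cap\w_1$. Suppose that $N,N'$ have the same height. If $\alpha\in N\cap N'\cap\w_2$, then $N\cap\alpha=N'\cap\alpha$. Hence an isomorphism $\Psi_{N,N'}:(N,\in,e)\to(N',\in,e)$, which is unique if it exists, fixes $N\cap N'$ pointwise.

We shall choose predicates $T_\eta\subseteq H$ by recursion on $\eta<\w_2$. Put
\[ \mathfrak A_\eta=(H,\in,e,\eta,\{(\zeta,a):\zeta\le\eta,\ a\in T_\zeta\}), \]
with $\eta$ as a constant. An \emph{$\eta$-model} is a countable $N\prec\mathfrak A_\eta$. Such an $N$ is a $\zeta$-model for each $\zeta\in N\cap\eta$. An \emph{$\eta$-system} is a finite set $\Delta$ of $\eta$-models such that:
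\begin{enumerate}
\item[(S1)] members of equal height are isomorphic as substructures of $\mathfrak A_\eta$;
\item[(S2)] if $M,N\in\Delta$ and $\delta_M<\delta_N$, then $M\in N'$ for some $N'\in\Delta$ of height $\delta_N$;
\item[(S3)] if $M,N,N'\in\Delta$, $M\in N$ and $\delta_N=\delta_{N'}$, then $\Psi_{N,N'}(M)\in\Delta$.
\end{enumerate}
These are the symmetric systems of \cite[\S2]{AM}, where the following is proved.

\begin{lemma}[Asper\'o--Mota]\label{AM}
If $\Delta$ is an $\eta$-system and $N\in\Delta$, then $\Delta\cap N$ is an $\eta$-system. If $\Delta'\subseteq N$ is an $\eta$-system including $\Delta\cap N$, then
\[ \Delta\cup\{\Psi_{N,N'}(M):M\in\Delta',\ N'\in\Delta,\ \delta_{N'}=\delta_N\} \]
is an $\eta$-system.
\end{lemma}

By (S2) and (S3), every height below $\delta_N$ that occurs in $\Delta$ occurs in $\Delta\cap N$.

\begin{definition}
For $\lambda\le\w_2$, a condition $r\in\mathbb R_\lambda$ is a set of pairs $(N,\eta)$, where $N$ is an $\eta$-model, and of \emph{gaps} $(\eta,\alpha,\beta)$, where $\alpha\le\beta<\w_1$. In both cases $\eta<\lambda$ is called the \emph{coordinate}. Write
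\[ \Delta_\eta(r)=\{N:(N,\eta)\in r\},\qquad L_\eta(r)=\{\delta_N:N\in\Delta_\eta(r)\}. \]
We require:
\begin{enumerate}
\item[(R1)] only finitely many models and finitely many gaps occur in $r$;
\item[(R2)] if $(N,\eta)\in r$ and $\zeta\in N\cap\eta$, then $(N,\zeta)\in r$;
\item[(R3)] each $\Delta_\eta(r)$ is an $\eta$-system;
\item[(R4)] if $(\eta,\alpha,\beta)\in r$, then $L_\eta(r)\cap(\alpha,\beta]=\emptyset$.
\end{enumerate}
Larger sets are stronger conditions, and $\mathbb R=\mathbb R_{\w_2}$.
\end{definition}

Note that $\mathbb R_\lambda\subseteq H$ and that $\mathbb R_\lambda$ depends only on the $T_\eta$ with $\eta<\lambda$. Let $r\res\xi$ be the part of $r$ with coordinates below $\xi$. If $s\in\mathbb R_\xi$ extends $r\res\xi$, then $s\cup r$ is a condition. So restriction is a projection, and $\mathbb R_\xi$ is a complete suborder of $\mathbb R_\lambda$ for $\xi\le\lambda$.

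Put $[N,\lambda]=\{N\}\times(N\cap\lambda)$. If $N$ is an $\eta$-model for all $\eta\in N\cap\lambda$, and $r\in N\cap\mathbb R_\lambda$, then $r\cup[N,\lambda]\in\mathbb R_\lambda$.

\begin{lemma}\label{amalg}
Let $r\in\mathbb R_\lambda$, and let $N$ be a model with $[N,\lambda]\subseteq r$. Then $r\cap N\in\mathbb R_\lambda\cap N$. If $q\in\mathbb R_\lambda\cap N$ extends $r\cap N$, then
\[ r\oplus q=r\cup q\cup\{(\Psi_{N,N'}(M),\eta):(M,\eta)\in q,\ (N',\eta)\in r,\ \delta_{N'}=\delta_N\} \]
is a condition, and $L_\eta(r\oplus q)=L_\eta(r)\cup L_\eta(q)$ for all $\eta$.
\end{lemma}

\begin{proof}
The set $r\cap N$ consists of finitely many gaps and finitely many sets $\{M\}\times a$, where $M\in N$ and $a$ is an initial segment of $M\cap\w_2$. So it belongs to $N$. Its coordinates lie in $N\cap\lambda$, and it is a condition by Lemma \ref{AM}.

The coordinates of $q$ also lie in $N\cap\lambda$. So Lemma \ref{AM} gives (R3) for $r\oplus q$, while (R1) and the statement about heights are clear. For (R2), consider a new pair $(\Psi_{N,N'}(M),\eta)$ and let $\zeta\in\Psi_{N,N'}(M)\cap\eta$. Since $\eta\in N\cap N'$, the map $\Psi_{N,N'}$ fixes $\zeta$, and so $\zeta\in M$. Hence $(M,\zeta)\in q$ and $(N',\zeta)\in r$, as required.

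For (R4) we need only consider $\eta\in N\cap\lambda$. A gap of $q$ at $\eta$ lies below $\delta_N$, and $L_\eta(r)\cap\delta_N\subseteq L_\eta(q)$. A gap $(\eta,\alpha,\beta)$ of $r$ either has $\alpha\ge\delta_N$, or has $\beta<\delta_N$ and belongs to $q$. In all cases it avoids both sets of heights.
\end{proof}

\begin{lemma}\label{cc}
$\mathbb R_\lambda$ is proper and $\aleph_2$-cc. If $N^0\prec H(\chi)$ is countable and contains $e$ and $\langle T_\eta:\eta<\lambda\rangle$, then $[N^0\cap H,\lambda]$ is $(N^0,\mathbb R_\lambda)$-generic.
\end{lemma}

\begin{proof}
Let $N=N^0\cap H$ and $r\supseteq[N,\lambda]$. A dense set in $N^0$ has a member $q\in N$ extending $r\cap N$, and $q$ is compatible with $r$. This proves genericity, and properness follows.

Given $\aleph_2$ conditions, put each into a countable elementary submodel of $(H,\in,e,\{(\zeta,a):\zeta<\lambda,\ a\in T_\zeta\})$. By CH there are two of them, $r\in N$ and $r'\in N'$, with an isomorphism of these submodels taking $r$ to $r'$. We claim that $r\cup r'\cup[N,\lambda]\cup[N',\lambda]$ is a condition. A coordinate $\eta\in N\cap N'\cap\lambda$ is fixed by the isomorphism. So $r$ and $r'$ have the same gaps and heights there, and Lemma \ref{AM} applies to $\{N,N'\}$ and $\Delta_\eta(r)$. At any other coordinate we have at most added one model on top.
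\end{proof}

We can now define $T_\xi$, given $\mathbb R_\xi$. Write $G_\xi$ for the $\mathbb R_\xi$-generic filter. For $f:H\to H$ in $V$, let
\[ X_f=\{\delta_N:N\text{ is a model closed under }f\text{ and }[N,\xi]\in G_\xi\}. \]
By Lemma \ref{cc}, $X_f$ has a nice $\mathbb R_\xi$-name $\sigma_f\in H$. For each $\sigma$ of this form, choose one $f_\sigma$ with $\sigma_{f_\sigma}=\sigma$, and put
\[ T_\xi=\{(\sigma,a,f_\sigma(a)):a\in H,\ \sigma\text{ of the form }\sigma_f\}. \]
Thus a $\xi$-model that contains $\sigma$ is closed under $f_\sigma$.

Let $G$ be $\mathbb R$-generic, and put $C_\xi=\bigcup_{r\in G}L_\xi(r)\in V[G_{\xi+1}]$. This set of limit ordinals is unbounded, since we can always add a model on top. It is closed, since a limit $\delta\notin L_\xi(r)$ can be covered by a new gap $(\xi,\alpha,\delta)$ with $\alpha<\delta$.

\subsection{The quotients}

Fix $\xi<\w_2$. Let $W=V[G_\xi][\Gamma]$, where $\Gamma$ is generic for a ccc poset in $V[G_\xi]$, possibly trivial. We study $\mathbb R/G_\xi=\{r\in\mathbb R:r\res\xi\in G_\xi\}$ as a forcing over $W$. We do not claim that it preserves all stationary sets, and so we use a substitute for stationarity.

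Call $S\subseteq\w_1$ in $W$ \emph{positive} if it meets every $X_f$, and \emph{negligible} otherwise. By density each $X_f$ is non-empty, so $\w_1$ is positive. Call a countable $N^*\prec H(\chi)^W$ \emph{good} if
\begin{itemize}
\item it contains $H$, $e$, $\langle T_\eta:\eta<\w_2\rangle$, $\xi$ and $G_\xi$, and
\item the set $N=N^*\cap H$ is in $V$, and $[N,\xi]\in G_\xi$.
\end{itemize}
In that case $N$ is an $\eta$-model for all $\eta\in N\cap\w_2$.

\begin{lemma}\label{good}
The following hold in $W$.
\begin{enumerate}
\item If $S$ is positive and $y\in H(\chi)$, then there is a good $N^*\ni y$ with $\delta_N\in S$.
\item If $N^*$ is good and $r_0\in N^*\cap\mathbb R/G_\xi$, then $r_0\cup[N,\w_2]\in\mathbb R/G_\xi$.
\item Let $N^*$ be good, and let $r\in\mathbb R/G_\xi$ include $[N,\w_2]$. Then $r\cap N\in\mathbb R/G_\xi$, and $r\oplus q\in\mathbb R/G_\xi$ for every $q\in N^*\cap\mathbb R/G_\xi$ extending $r\cap N$.
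\item For $N^*$ and $r$ as in \textup{(3)}, no negligible set $S\in N^*$ meets $L_\xi(r)\setminus\delta_N$.
\item The negligible sets form a normal ideal containing the non-stationary sets.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) In $V$, choose $f$ so that each model closed under $f$ has the form $N^0\cap H$, where $N^0\prec H(\chi)$ is countable and contains names for $y$, for the ccc poset, and for the other parameters. Take such a model $N$ with $\delta_N\in S$ and $[N,\xi]\in G_\xi$. By Lemma \ref{cc} and the ccc, $N^*=N^0[G_\xi][\Gamma]$ satisfies $N^*\cap H=N$.

(2) The restriction to $\xi$ is the union of two members of $G_\xi$.

(3) The first assertion is clear. By (S3), a common extension of $r\res\xi$ and $q\res\xi$ in $G_\xi$ includes $(r\oplus q)\res\xi$.

(4) For some $\sigma$ occurring in $T_\xi$, the set $S$ misses $\sigma[G_\xi]=X_{f_\sigma}$. By elementarity we can take $\sigma\in N$. By (S2), each $\gamma\in L_\xi(r)\setminus\delta_N$ is the height of some $M\in\Delta_\xi(r)$ with $N\subseteq M$. This $M$ is closed under $f_\sigma$, and $[M,\xi]\in G_\xi$ by (R2). So $\gamma\in X_{f_\sigma}$.

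(5) By (2) and (4), if $N^*$ is good then $\delta_N$ lies in no negligible member of $N^*$. It lies in no non-stationary member either. Now apply (1).
\end{proof}

\begin{lemma}\label{pres}
After forcing with $\mathbb R/G_\xi$ over $W$, all positive sets are stationary, and all ccc posets of $W$ are still ccc.
\end{lemma}

\begin{proof}
By Lemma \ref{good}(3), the condition $r_0\cup[N,\w_2]$ is $N^*$-generic. Together with Lemma \ref{good}(1), this gives the first assertion, including the preservation of $\w_1$.

Suppose that $r_0$ forces $\langle\dot q_\alpha:\alpha<\w_1\rangle$ to be an antichain in a ccc poset of $W$. Take a good $N^*$ containing these objects, and an $r\supseteq r_0\cup[N,\w_2]$ forcing $\dot q_{\delta_N}=q$. Let $A\in N^*$ be the set of all $q'$ such that some $r'\supseteq r\cap N$ forces $\dot q_\alpha=q'$ for some $\alpha$. Then $q\in A$. By the ccc, $q$ is compatible with some $q'\in A\cap N^*$. Take the corresponding $r'$ and $\alpha$ in $N^*$. Then $r\oplus r'$ forces $\dot q_\alpha$ and $\dot q_{\delta_N}$ to be compatible, although $\alpha<\delta_N$.
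\end{proof}

\section{On the consistency of $\ax{FB}$}

Keep $\xi$ and $W$ as above, and write $C=C_\xi$. We shall use the single club $C$ to treat all the bundles of $W$ at once. We may restrict attention to bundles with $Z_\delta\subseteq\{\delta\}\times\w$.

For a finite set $I$ of bundles, let $Z^I$ be the bundle whose $\delta$th level is $\prod_{Z\in I}Z_\delta$. Its distinguished sets are the levelwise products of sets $O^Z\in\mc O(Z)$, which we call \emph{boxes}. In $W$, call a bundle \emph{positively full} if every section with positive domain has a negligible set of bad ordinals. By Zorn's Lemma, choose in $W$ a set $\mc B$ of bundles that is maximal subject to the following requirement:
\begin{quotation}
$Z^I$ is positively full for every non-empty finite $I\subseteq\mc B$.
\end{quotation}

\begin{definition}
A \emph{mark of level $\delta$} is a pair $(Z,z)$ with $Z\in\mc B$ and $z\in Z_\delta$. A \emph{promise of level $\delta$} is a tuple $(Z,O,\beta,\delta)$ with $Z\in\mc B$, $O\in\mc O(Z)$ and $\beta<\delta$. It is \emph{active} at $\gamma$ if $\beta<\gamma\le\delta$.

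Let $p$ be a finite set of marks and promises. A point $z\in Z_\gamma$ is a \emph{witness} for $p$ if
\begin{enumerate}
\item $z\in O$ for every promise $(Z,O,\beta,\delta)\in p$ active at $\gamma$, and
\item $z=z'$ for every mark $(Z,z')\in p$ of level $\gamma$.
\end{enumerate}
The poset $\mathbb P\in W[C]$ consists of those $p$ whose levels lie in $C$ and which have a witness in $Z_\gamma$ for all $Z\in\mc B$ and all $\gamma\in C$. Larger sets are stronger.
\end{definition}

We also call a point of $Z^I$ a witness if each of its coordinates is one. Membership in $\mathbb P$ involves infinitely many levels. The gaps and (L) reduce it to finitely many.

\begin{lemma}\label{gap}
Let $r\in\mathbb R/G_\xi$. Suppose that the levels of $p$ lie in $L_\xi(r)$, and that $p$ has a witness in $Z_\gamma$ for all $Z\in\mc B$ and $\gamma\in L_\xi(r)$. Then some extension of $r$ in $\mathbb R/G_\xi$ forces $p\in\mathbb P$.
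\end{lemma}

\begin{proof}
For $\gamma\in L_\xi(r)$, let $\gamma^-$ be its predecessor in $L_\xi(r)\cup\{0\}$. For each $Z$ mentioned in $p$, let $O^Z_\gamma\in\mc O(Z)$ be the intersection of the sets promised for $Z$ and active at $\gamma$. It meets $Z_\gamma$. By (L), there is a $\beta_\gamma\in[\gamma^-,\gamma)$ such that each $O^Z_\gamma$ meets $Z_{\gamma'}$ for all $\gamma'\in(\beta_\gamma,\gamma)$. Add all the gaps $(\xi,\gamma^-,\beta_\gamma)$ to $r$.

The resulting condition forces that each $\gamma'\in C\setminus L_\xi(r)$ lies either above $L_\xi(r)$ or in one of the intervals $(\beta_\gamma,\gamma)$. In the first case every point of level $\gamma'$ is a witness. In the second, $p$ has no marks of level $\gamma'$, and each promise active at $\gamma'$ is active at $\gamma$. So any point of $O^Z_\gamma\cap Z_{\gamma'}$ is a witness.
\end{proof}

\begin{theorem}\label{ccc}
Over $W$, the poset $\mathbb R/G_\xi$ forces that $\mathbb P$ is ccc.
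\end{theorem}

\begin{proof}
Suppose that $r_0$ forces $\langle\dot p_\alpha:\alpha<\w_1\rangle$ to be an antichain. The requirements on a condition concern one bundle at a time. So, after applying the $\Delta$-system lemma, discarding everything outside the root and extending $r_0$, we may assume that the $\dot p_\alpha$ mention only bundles from a fixed non-empty finite $I\subseteq\mc B$.

Take a good $N^*$ containing $r_0$, $I$ and the sequence of names, and put $\delta=\delta_N$. Choose $r\supseteq r_0\cup[N,\w_2]$ in $\mathbb R/G_\xi$ which forces $\dot p_\delta=p$ and has all the levels of $p$ in $L_\xi(r)$. Write
\[ L_\xi(r)=L\cup\{\delta_1,\dots,\delta_k\},\qquad L\subseteq\delta=\delta_1<\dots<\delta_k. \]
For each $\gamma\in L_\xi(r)$, fix a witness $w_\gamma\in Z^I_\gamma$ for $p$. For $Z\in I$, intersect the sets promised in $p$ for $Z$ and active at $\delta$. This defines a box $O^*$, and $w_\delta\in O^*$.

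Let $B$ be the set of tuples $(z_1,\dots,z_k)$ of points of $Z^I$, with levels $\gamma_1<\dots<\gamma_k$ above $L$, for which there are $\alpha$, $p'$ and $r'\in\mathbb R/G_\xi$ such that:
\begin{enumerate}
\item[(a)] $r'\supseteq r\cap N$, and $r'$ forces $\dot p_\alpha=p'$;
\item[(b)] $L_\xi(r')=L\cup\{\gamma_1,\dots,\gamma_k\}$, and this set contains the levels of $p'$;
\item[(c)] $z_1,\dots,z_k$ and the $w_\gamma$ with $\gamma\in L$ are witnesses for $p'$.
\end{enumerate}
Then $B\in N^*$ and $(w_{\delta_1},\dots,w_{\delta_k})\in B$.

\begin{claim}
Some member of $B\cap N^*$ has all its entries in $O^*$.
\end{claim}

\begin{proof}[Proof of Claim 1]
Put $B_k=B$. Suppose that $B_j$ is defined, where $j\geq1$. For a tuple $t$ of length $j-1$, let $S(t)$ be the set of levels of the points $z$ with $t^\frown z\in B_j$. Let $B_{j-1}$ consist of those $t$ for which $S(t)$ is positive.

Let $S^*$ be the set of $\gamma$ that belong to some negligible $S(t)$, where $t$ has all its levels below $\gamma$. There are only countably many such $t$ for each $\gamma$, so $S^*$ is negligible by normality. It belongs to $N^*$, so by Lemma \ref{good}(4) it contains no $\delta_j$. Downward induction now gives $(w_{\delta_1},\dots,w_{\delta_j})\in B_j$ for every $j$. In particular, the empty tuple is in $B_0$.

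Given $t\in B_{j-1}\cap N^*$, choose a section $s\in N^*$ of $Z^I$, with domain $S(t)$, such that $t^\frown s(\gamma)\in B_j$ for all $\gamma\in S(t)$. The set of ordinals bad for $s$ is negligible and belongs to $N^*$, so it does not contain $\delta$. Since $O^*$ meets $Z^I_\delta$, there is a $\gamma<\delta$ with $s(\gamma)\in O^*$. Then $t^\frown s(\gamma)\in B_j\cap N^*$. After $k$ such steps we have the required tuple.
\end{proof}

Take $(z_1,\dots,z_k)$ as in the Claim, and take the corresponding $\alpha,p',r'$ in $N^*$. By Lemma \ref{good}(3) we have $r\oplus r'\in\mathbb R/G_\xi$, and
\[ L_\xi(r\oplus r')=L\cup\{\gamma_1,\dots,\gamma_k\}\cup\{\delta_1,\dots,\delta_k\}. \]
The set $p\cup p'$ has a witness at each of these levels.
\begin{itemize}
\item At $\gamma\in L$, use $w_\gamma$.
\item At $\delta_j$, use $w_{\delta_j}$. All the levels of $p'$ are below $\delta$.
\item At $\gamma_j$, use $z_j$. The condition $p$ has no levels in $[\gamma_j,\delta)$. So it has no marks of level $\gamma_j$, and its promises active at $\gamma_j$ are active at $\delta$. These are satisfied because $z_j\in O^*$.
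\end{itemize}
By Lemma \ref{gap}, an extension of $r\oplus r'$ forces $p\cup p'\in\mathbb P$. It then forces $\dot p_\alpha$ and $\dot p_\delta$ to be compatible, although $\alpha<\delta$.
\end{proof}

Let $G$ be $\mathbb R/G_\xi$-generic over $W$, and let $\Pi$ be $\mathbb P$-generic over $W[G]$.

\begin{lemma}\label{generic}
Let $I\subseteq\mc B$ be finite. In $W[G]$, let $u$ be a section of $Z^I$, and let $U_\delta$ be a box containing $u(\delta)$ for each $\delta\in\dom u$. In $W[G][\Pi]$ there are a stationary $E\subseteq\dom u$ and a $\beta<\min E$ such that, for all $\delta\in E$ and $Z\in I$, both $(Z,u(\delta)^Z)$ and $(Z,U^Z_\delta,\beta,\delta)$ belong to $\bigcup\Pi$.
\end{lemma}

\begin{proof}
Let $p\in\mathbb P$, and let a name for a club be given. By the ccc, this club is forced to include a club $D\in W[G]$. Choose $\delta\in D\cap C\cap\dom u$ above the levels of $p$. By (L), there is a $\beta<\delta$, also above those levels, such that $U_\delta$ meets $Z^I_\gamma$ for all $\gamma\in(\beta,\delta]$. Adding the stated marks and promises to $p$ gives a condition. So the set of $\delta$ for which some $\beta$ works is forced to be stationary. Now press down.
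\end{proof}

\begin{lemma}\label{solve}
Let $W'$ be a ccc forcing extension of $W[G][\Pi]$. Then $W'$ satisfies every instance of $\ax{FB}$ whose bundle $Z$, section $s$ and sequence $\langle O_\delta\rangle$ lie in $W$.
\end{lemma}

\begin{proof}
Suppose first that $Z\in\mc B$. The domain of $s$ is stationary in $W'$, and hence in $W[G]$. Apply Lemma \ref{generic} to $s$ and the $O_\delta$. If $\gamma<\delta$ are in $E$, then some condition contains both $(Z,s(\gamma))$ and $(Z,O_\delta,\beta,\delta)$. It has a witness in $Z_\gamma$, so $s(\gamma)\in O_\delta$. The set $E$ remains stationary in $W'$.

Suppose now that $Z\notin\mc B$. We show that $Z$ is not full in $W'$. By maximality, $Z^{I\cup\{Z\}}$ fails to be positively full for some finite, possibly empty, $I\subseteq\mc B$. So in $W$ it has a section $(u,v)$ with positive domain $S$ and a positive set $S_1$ of bad ordinals. For $\delta\in S_1$, choose a box $U_\delta\times O'_\delta$ showing that $\delta$ is bad. By Lemma \ref{pres}, $S$ and $S_1$ are stationary in $W[G]$.

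Apply Lemma \ref{generic} twice. The first application, with trivial boxes, gives a stationary $E\subseteq S$ on which the coordinates of $u$ are marked. The second, with any choice of points in $U_\delta\cap Z^I_\delta$, gives a stationary $E_1\subseteq S_1$ on which the $U_\delta$ are promised. Let $\delta\in E_1$. For all sufficiently large $\gamma\in E\cap\delta$ we have $u(\gamma)\in U_\delta$, and therefore $v(\gamma)\notin O'_\delta$. Thus every $\delta\in E_1$ is bad for $v\res E$. Both $E$ and $E_1$ remain stationary in $W'$.
\end{proof}

By Theorem \ref{top} and Proposition \ref{FBWA}, the following result completes the proof of Theorem \ref{main}.

\begin{theorem}
Assume GCH and $\operatorname{cf}\kappa>\w_1$. There is an $\mathbb R$-name $\dot{\mathbb Q}$ for a ccc poset such that $\mathbb R*\dot{\mathbb Q}$ forces $\MA$, $\ax{FB}$ and $2^{\aleph_0}=\kappa$.
\end{theorem}

\begin{proof}
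The poset $\mathbb R$ is proper, $\aleph_2$-cc and of size $\aleph_2$. So it preserves cardinals, and $\kappa^{\aleph_1}=\kappa$ holds in $V[G]$ and in each $V[G_\xi]$. We build a finite support iteration $\langle\mathbb Q_\xi:\xi\le\w_2\rangle$, choosing $\mathbb R_\xi$-names for its initial segments by recursion in $V$. Each $\mathbb Q_\xi$ will belong to $V[G_\xi]$, have size at most $\kappa$, and be ccc there. By Lemma \ref{pres} it is then ccc in $V[G]$. At limit stages we take direct limits, which preserves these requirements.

Given $\mathbb Q_\xi$, let $\Gamma_\xi$ be generic for it over $V[G]$, and put $W_\xi=V[G_\xi][\Gamma_\xi]$. By the product lemma, $G$ is $\mathbb R/G_\xi$-generic over $W_\xi$. Choose in $V[G_\xi]$ a $\mathbb Q_\xi$-name for a maximal family $\mc B$ of $W_\xi$. In $V[G_{\xi+1}]$, let $\dot{\mathbb P}$ name the poset defined from $\mc B$ and $C_\xi$. Since $2^{\aleph_1}\le\kappa$ in $W_\xi$, this poset has size at most $\kappa$.

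By Theorem \ref{ccc}, $\mathbb Q_\xi*\dot{\mathbb P}$ is ccc in $V[G]$, and hence in $V[G_{\xi+1}]$. Working in the latter model, follow it by the usual ccc poset of size $\kappa$ that forces $\MA$ and $2^{\aleph_0}=\kappa$. This defines $\mathbb Q_{\xi+1}$.

Let $\mathbb Q=\mathbb Q_{\w_2}$, and let $\Gamma$ be $\mathbb Q$-generic over $V[G]$. Counting names gives $2^{\aleph_0}=\kappa$ in $V[G][\Gamma]$. Every subset of $\w_1$ in this model belongs to some $W_\xi$. Indeed, a nice $\mathbb Q$-name for it has size at most $\aleph_1$, and so is a $\mathbb Q_\eta$-name for some $\eta<\w_2$. This name is a subset, of size at most $\aleph_1$, of a set in $V[G_\eta]$. By the $\aleph_2$-cc it lies in $V[G_\xi]$ for some $\xi$ with $\eta\le\xi<\w_2$.

A ccc poset on $\w_1$, together with $\aleph_1$ dense sets, therefore belongs to some $W_{\xi+1}$. The poset is ccc there and $W_{\xi+1}\models\MA$, so a suitable filter exists. This proves $\MA$.

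Finally, an instance of $\ax{FB}$ is coded by a subset of $\w_1$, and so lies in some $W_\xi$. The model $V[G][\Gamma]$ is a ccc extension of $W_\xi[G][\Pi]$, where $\Pi$ is the $\mathbb P$-generic filter added at stage $\xi$. By Lemma \ref{solve}, the instance holds.
\end{proof}

All of these models satisfy $2^{\aleph_0}=2^{\aleph_1}$. We do not know whether the metrizability of all hereditarily normal manifolds of dimension $>1$ is consistent with $2^{\aleph_0}<2^{\aleph_1}$, and in particular with $2^{\aleph_0}=\aleph_{\w_1}$.

\begin{thebibliography}{99}

\bibitem{AS} U. Abraham and S. Shelah, \emph{Isomorphism types of Aronszajn trees}, Israel J. Math. 50 (1985), 75--113.

\bibitem{AG} D. Asper\'o and M. Golshani, \emph{The proper forcing axiom for $\aleph_1$-sized posets, $\omega_1$-linked symmetrically proper forcing, and the size of the continuum}, arXiv:2209.01395.

\bibitem{AM} D. Asper\'o and M. A. Mota, \emph{Forcing consequences of PFA together with the continuum large}, Trans. Amer. Math. Soc. 367 (2015), 6103--6129; arXiv:1203.1235.

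\bibitem{B} J. E. Baumgartner, \emph{Applications of the proper forcing axiom}, Handbook of Set-Theoretic Topology, North-Holland, 1984, 913--959.

\bibitem{DS} A. Dow and S. Shelah, \emph{S-spaces and large continuum}, arXiv:2206.11122.

\bibitem{DT} A. Dow and F. D. Tall, \emph{Hereditarily normal manifolds of dimension greater than one may all be metrizable}, Trans. Amer. Math. Soc. 372 (2019), 6805--6851; arXiv:1607.04756.

\bibitem{ENS} T. Eisworth, P. Nyikos and S. Shelah, \emph{Gently killing S-spaces}, Israel J. Math. 136 (2003), 189--220.

\bibitem{FTT} A. Fischer, F. D. Tall and S. Todorcevic, \emph{Forcing with a coherent Souslin tree and locally countable subspaces of countably tight compact spaces}, Topology Appl. 195 (2015), 284--296.

\bibitem{J} I. Juh\'asz, \emph{Martin's axiom solves Ponomarev's problem}, Bull. Acad. Polon. Sci. 18 (1970), 71--74.

\bibitem{N02} P. J. Nyikos, \emph{Complete normality and metrization theory of manifolds}, Topology Appl. 123 (2002), 181--192.

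\bibitem{N03} P. J. Nyikos, \emph{Applications of some strong set-theoretic axioms to locally compact $T_5$ and hereditarily scwH spaces}, Fund. Math. 176 (2003), 25--45.

\bibitem{Ndraft} P. J. Nyikos, \emph{Antidiamond and anti-PFA axioms and topological applications}, preliminary draft.

\bibitem{ReedZ} G. M. Reed and P. L. Zenor, \emph{Metrization of Moore spaces and generalized manifolds}, Fund. Math. 91 (1976), 203--210.

\bibitem{Rudin} M. E. Rudin, \emph{The undecidability of the existence of a perfectly normal nonmetrizable manifold}, Houston J. Math. 5 (1979), 249--252.

\bibitem{RZ} M. E. Rudin and P. Zenor, \emph{A perfectly normal nonmetrizable manifold}, Houston J. Math. 2 (1976), 129--134.

\bibitem{Sz} Z. Szentmikl\'ossy, \emph{S-spaces and L-spaces under Martin's axiom}, Topology (Budapest, 1978), Colloq. Math. Soc. J\'anos Bolyai 23, 1980, 1139--1145.

\bibitem{T83} S. Todorcevic, \emph{Forcing positive partition relations}, Trans. Amer. Math. Soc. 280 (1983), 703--720.

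\bibitem{T85} S. Todorcevic, \emph{Directed sets and cofinal types}, Trans. Amer. Math. Soc. 290 (1985), 711--723.

\end{thebibliography}

\end{document}
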